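\documentclass[oneside, 12pt]{amsart}
\usepackage{amssymb, amsmath, mathrsfs}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue, linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\ra}{\rightarrow}
\newcommand{\quadand}{\quad\text{and}\quad}

\begin{document}

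\title[Vector fields on inseparable alterations]
{Every surface has a smooth inseparable alteration with vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every smooth projective surface in characteristic $p>0$ has a purely inseparable alteration that is smooth, of general type, and carries arbitrarily many linearly independent global vector fields. So a non-reduced automorphism group scheme forces neither uniruledness nor any condition on the fundamental group or the Albanese dimension. We also construct, for every $p$, a smooth non-uniruled surface with ample canonical class and an action of $\mu_p$, which solves a problem of Tziolas. In every dimension at least two, each projective variety has a smooth alteration with non-reduced automorphism group scheme. The proofs rest on a construction of exact one-forms without zeros on Frobenius pullbacks of pencils.
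\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$, and let $X$ be a smooth projective surface of general type. Its automorphism group scheme $\Aut_{X/k}$ is finite. It is non-reduced precisely when the Lie algebra $H^0(X,\Theta_{X/k})$ is non-zero, and such surfaces are the reason why moduli stacks of surfaces of general type may fail to be Deligne--Mumford. Two questions arise: which Lie algebras occur, and which surfaces carry them?

The first question has a very restrictive answer. Schr\"oer and Tziolas proved that the Frobenius kernel $\Aut_{X/k}[F]$ is one of $\alpha_p^{\oplus n}$, $\alpha_p^{\oplus n}\rtimes\mu_p$ or $\SL_2[F]$ (\cite{ST23}, Theorem 12.1), and later excluded the last case for smooth surfaces \cite{ST26}.

The evidence suggested a restrictive answer to the second question as well. The examples of Kurke \cite{Kurke}, Lang \cite{Lang} and Russell \cite{Russell}, which are modelled on Raynaud's surfaces \cite{Raynaud}, are uniruled, and so are those of Liedtke \cite{Liedtke}. Tziolas showed that a canonically polarized surface with a non-zero vector field is unirational and simply connected once $p$ exceeds an explicit polynomial in $K_X^2$ (\cite{Tz22}, Theorem 1.1). The known smooth non-uniruled examples, due to Shepherd-Barron (\cite{SB}, Theorem 5.3), live in characteristic two. Tziolas asked whether smooth non-uniruled canonically polarized surfaces with vector fields exist for $p>2$ (\cite{Tz17}, Problem 11.1; see also the introduction of \cite{Tz22}).

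Our main result says that, up to purely inseparable extensions of the function field, there is no restriction at all:

\begin{maintheorem}
(See Thm.\ \ref{main}) Let $S$ be any smooth projective surface and $m\geq 1$ any integer. Then there is a purely inseparable alteration $X\ra S$ such that $X$ is a smooth projective surface of general type and $\Aut_{X/k}$ contains $\alpha_p^{\oplus m}$.
\end{maintheorem}

The minimal model of $X$ inherits the vector fields. It has the same fundamental group as $S$, and it is uniruled only if $S$ is. In every characteristic we thus get minimal surfaces of general type with many vector fields that have maximal Albanese dimension, and others that are simply connected but not uniruled.

The whole difficulty lies in the smoothness of $X$. Inseparable covers with vector fields and rational double points go back to Ekedahl \cite{Ekedahl}. The closest earlier result is in \cite{ST26}: for $p\geq 3$, each surface of general type has a purely inseparable alteration with rational double points on which $\SL_2[F]$ acts. In these constructions the action does not lift to the resolution of singularities.

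We do not claim that the minimal models in the above theorem are free of $(-2)$-curves. A second, explicit construction yields ample canonical classes and settles the problem of Tziolas as it was posed:

\begin{maintheorem}
(See Thm.\ \ref{canonically polarized}) For every $p>0$ there is a smooth projective surface $X$ that is not uniruled, has ample dualizing sheaf, and satisfies $\Aut_{X/k}[F]=\mu_p$.
\end{maintheorem}

If arbitrary alterations are allowed, the phenomenon persists in all higher dimensions:

\begin{maintheorem}
(See Thm.\ \ref{higher}) Every projective variety of dimension at least two has an alteration $X$ that is smooth, projective and not uniruled, such that $\Aut^0_{X/k}$ is infinitesimal and contains $\alpha_p$.
\end{maintheorem}

The idea of the proofs is as follows. Adjoining a $p$-th root of a rational function $f$ creates a rational vector field, whose poles come from the zeros of $df$. We therefore look for an \emph{exact one-form without zeros}, in a logarithmic sense. As in \cite{ST26}, we start with a Lefschetz pencil $t$ on $S$ and make a Frobenius base-change $t=w^q$. Now $dt$ vanishes, so the differential of a function $g$ from $S$ has no component along $dw$. Hence the summands in
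$$
df=dw+\rho^{-pn}dg,\qquad f=w+g/\rho^{pn},
$$
cannot cancel. The function $\rho$ is chosen so that the poles of the second summand absorb the zeros of $dg$, including those at the nodes of the fibers. The remaining bad points lie on the single fiber $w=\infty$. There $dw$ has a pole, and toric blowing-ups remove them.

Some ingredients are borrowed. The local theory of $p$-closed vector fields is due to Rudakov and Shafarevich \cite{RS}. Our condition on $df$ is a relative of Giraud's normal form for functions on surfaces \cite{Giraud}. The examples use coverings branched over line arrangements, in the manner of Hirzebruch \cite{Hirzebruch}.

\medskip
Here is an outline. Section \ref{Forms} gives a criterion for a vector field on an inseparable cover to lift to the resolution. Section \ref{Pencils} prepares the pencil, and Section \ref{Alterations} proves the main theorem. Section \ref{Higher} treats higher dimensions, and Section \ref{Examples} contains the canonically polarized examples.

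\section{Exact forms without zeros}
\label{Forms}

Throughout the paper, $k$ is algebraically closed of characteristic $p>0$, and varieties are integral. An \emph{alteration} is a proper, surjective, generically finite morphism of varieties. It is \emph{purely inseparable} if the extension of function fields is.

In this section $Y$ denotes a smooth projective surface with function field $K$, and $f\in K$ is not a $p$-th power. Let $X_0$ be the normalization of $Y$ in $K(f^{1/p})$, and let $X\ra X_0$ be its minimal resolution. Write $D_f$ for the $K$-derivation of $K(f^{1/p})$ with $D_f(f^{1/p})=1$. It satisfies $D_f^p=0$.

Consider the complete local ring $A$ at a closed point $a\in Y$. By a \emph{boundary} we mean a divisor $B\subset\Spec(A)$ with equation $1$, $x$ or $xy$, for some regular system of parameters $x,y$. The module $\Omega^1_A(\log B)$ of continuous logarithmic differentials is free, with respective bases
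$$
dx,\,dy\qquad\text{or}\qquad dx/x,\,dy\qquad\text{or}\qquad dx/x,\,dy/y.
$$
An element is called \emph{primitive} if it belongs to some basis.

\begin{definition}
The function $f$ is \emph{admissible at $a$} if $df=\theta/\psi$, where $\psi\in A$ is non-zero and $\theta\in\Omega^1_A(\log B)$ is primitive, for some boundary $B$. We then call $\psi$ a \emph{denominator}. The function is \emph{admissible on $Y$} if it is admissible at every closed point.
\end{definition}

Note that the divisor of $\psi$ may be arbitrarily singular.

\begin{proposition}
\label{criterion}
Suppose that $f$ is admissible on $Y$. Then the following holds:
\begin{enumerate}
\item The derivation $D_f$ is a global vector field on $X$.
\item The exceptional curves of $X\ra X_0$ form a divisor with simple normal crossings.
\item Let $G\subset Y$ be an integral curve. If at some point of $G$ there is a denominator vanishing along $G$, then $D_f$ vanishes along the curve in $X$ that dominates $G$.
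\end{enumerate}
\end{proposition}

\proof
Raising to the $p$-th power identifies $K(f^{1/p})$ with the subfield $L=K^p(f)$ of $K$. It identifies the scheme $X_0$ with the normal scheme $Z=(Y,\O_Y\cap L)$, and $D_f$ with the $K^p$-derivation $\partial$ of $L$ given by $\partial(f)=1$. We work with $Z$ and $\partial$. For every $b\in L$ we have $db=\partial(b)\,df$ in $\Omega^1_{K/k}$.

Fix a closed point $a$, with $df=\theta/\psi$ as in the definition. For $b\in\O_{Z,a}$ the form $db=(\partial(b)/\psi)\,\theta$ belongs to $\Omega^1_A(\log B)$. Since $\theta$ is primitive, we get
\begin{equation}
\label{divisible}
\partial(b)\in\psi A\cap L\subset\O_{Z,a}.
\end{equation}
Thus $\partial$ is a vector field on $Z$, and (3) follows as well. It remains to describe the singularities of $Z$ and to exclude poles along the exceptional curves.

The logarithmic derivations of $A$ that annihilate $f$ form a direct summand of rank one in the dual of $\Omega^1_A(\log B)$. Choose a generator $\delta$. Then $\delta^p\in A\delta$. The ring $\O_{Z,a}$ is the kernel of a derivation of $\O_{Y,a}$ proportional to $\delta$. This derivation is linear over the subring of $p$-th powers, so by flatness the completion of $\O_{Z,a}$ is the kernel $A^\delta$.

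Suppose first that $\delta(\maxid_A)\not\subset\maxid_A$. After rescaling, $\delta(x_0)=1$ for some $x_0\in\maxid_A$, and hence $\delta^p=0$. Then $A$ is free over $A^\delta$, with basis $1,x_0,\ldots,x_0^{p-1}$, so $A^\delta$ is regular.

Now suppose that $\delta(\maxid_A)\subset\maxid_A$. Expand $\delta$ in the basis dual to the one displayed above. Some coefficient is a unit, and it cannot be the coefficient of $\partial/\partial x$ or $\partial/\partial y$. After rescaling $\delta$ and possibly interchanging the parameters, we may therefore assume that $x=0$ is a component of $B$ and $\delta(x)=x$. This forces $\delta^p=\delta$, so $A$ decomposes into eigenspaces with eigenvalues in $\FF_p$. Replace $y$ by one of its eigencomponents, chosen so that $x,y$ still generate $\maxid_A$. If $B$ has equation $xy$, the ideal $(y)$ is $\delta$-stable, and the eigencomponent is automatically another generator of it. We arrive at
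$$
\delta=x\frac{\partial}{\partial x}+\lambda y\frac{\partial}{\partial y}\quadand
\theta=\epsilon\, y^e\left(\frac{dy}{y}-\lambda\frac{dx}{x}\right),
$$
with $\lambda\in\FF_p$, a unit $\epsilon$, and $e\in\{0,1\}$. If $\lambda=0$, then $A^\delta=k[[x^p,y]]$ is regular.

For $\lambda\neq 0$, the ring $A^\delta$ is the completed toric ring spanned by the monomials $x^ry^s$ with $r+\lambda s\equiv 0$ modulo $p$. Its minimal resolution is toric, with a chain of smooth rational curves as exceptional divisor (\cite{Fulton}, Section 2.6). This gives (2). The curves in the chain correspond to the indecomposable elements, other than $(1,0)$ and $(0,1)$, in the first quadrant of the lattice $\ZZ^2+\ZZ\cdot\frac1p(1,\lambda)$. Both coordinates of such an element are smaller than one. So each exceptional curve is given by a monomial valuation $\nu$ that is non-negative on $A$, takes integral values on $\Frac(A^\delta)$, and has $\nu(y)<1$.

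The toric derivation $\delta'=y\,\partial/\partial y$ preserves $A^\delta$ and is regular on the resolution. For $b\in A^\delta$ we have $db=\delta'(b)(dy/y-\lambda\, dx/x)$. It follows that
$$
\partial=\chi\delta'\qquad\text{with}\qquad\chi=\epsilon^{-1}y^{-e}\psi.
$$
As the ratio of two derivations of $A^\delta$, the element $\chi$ lies in $\Frac(A^\delta)$. So $\nu(\chi)$ is an integer, and $\nu(\chi)\geq-\nu(y)>-1$. Thus $\nu(\chi)\geq 0$. Hence $\partial$ has no pole along any curve of the resolution, which proves (1).
\qed

\medskip
Dividing $f$ by a $p$-th power does not change the surface $X$, but it changes the derivation. This gives further vector fields:

\begin{corollary}
\label{many fields}
Let $\xi_1,\ldots,\xi_m\in K$ be linearly independent over $k$. If all functions $f/\xi_j^p$ are admissible on $Y$, then $\Aut_{X/k}$ contains $\alpha_p^{\oplus m}$.
\end{corollary}

\proof
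The derivation attached to $f/\xi_j^p$ is $\xi_jD_f$, and it is a global vector field by the proposition. Since $D_f$ annihilates $K$, these vector fields commute and have vanishing $p$-th powers. They span a restricted subalgebra $k^m\subset H^0(X,\Theta_{X/k})$, which corresponds to a subgroup scheme $\alpha_p^{\oplus m}$ (\cite{DG}, Chapter II, \S7).
\qed

\medskip
We shall use the canonical bundle formula of Rudakov and Shafarevich (\cite{RS}, Propositions 2 and 3). Let $D\neq 0$ be a global vector field on a smooth surface $X$, with $D^p=0$ or $D^p=D$. Let $\Delta\geq 0$ be the divisorial part of its zero scheme, and $\pi:X\ra W$ the quotient. Outside a finite set, $W$ is smooth and
\begin{equation}
\label{canonical formula}
\omega_X\simeq\pi^*(\omega_W)\otimes\O_X((p-1)\Delta).
\end{equation}

\begin{proposition}
\label{general type}
If $f$ is admissible on $Y$ and $Y$ is of general type, then $X$ is of general type.
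\end{proposition}

\proof
The quotient $W$ of $X$ by $D_f$ has function field $K$. Each pluricanonical form on $Y$ is regular on the smooth locus of $W$. By \eqref{canonical formula} it yields a pluricanonical form on the complement of a finite set in $X$, which extends to $X$. So the plurigenera of $X$ are at least those of $Y$.
\qed

\section{Frobenius pullbacks of pencils}
\label{Pencils}

Let $S$ be a smooth projective surface. For use in Section \ref{Higher} we also fix a reduced curve $\Sigma\subset S$, which may be empty. Choose a very ample divisor $H$ such that $K_S+H$ is ample and the general pencil in $|H|$ is a Lefschetz pencil; this holds for large multiples of any ample divisor (\cite{SGA7}, Expos\'e XVII). Fix such a pencil whose base points avoid $\Sigma$. Blowing-up the base points gives a fibration $\tS\ra\PP^1$. Its general fiber is smooth, the other fibers have only nodes, and the exceptional divisor $E\subset\tS$ is a disjoint union of sections.

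Choose a section $s_2$ of $\O_S(H)$ that vanishes at no base point. Together with a basis $s_0,s_1$ of the pencil, it defines a finite morphism
$$
(s_0:s_1:s_2):S\longrightarrow\PP^2,
$$
which is \'etale at the base points. Its ramification divisor $R$ therefore avoids the base points, and it does not depend on the basis $s_0,s_1$. Take $M\geq 1$ such that $MH-R-\Sigma$ is very ample. Then there is a section $r$ of $\O_S(MH)$ whose divisor $P$ avoids the base points and satisfies $P\geq R+\Sigma$. We regard $P$ and $R$ also as divisors on $\tS$, where they are disjoint from $E$.

For a power $q$ of $p$, write $S_q$ for the base-change of $\tS\ra\PP^1$ along the iterated relative Frobenius map $\PP^1\ra\PP^1$ of degree $q$.

\begin{lemma}
\label{pullback}
For $q\geq p$, the surface $S_q$ is smooth except for one rational double point of type $A_{q-1}$ over each node. Its minimal resolution is of general type.
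\end{lemma}

\proof
At a node, the fibration is given by $xy$ in suitable formal coordinates, and the base-change has an equation $xy=s^q$. This proves the first assertion. Let $F\sim H-E$ be a fiber. The relative dualizing sheaf commutes with base-change, and the resolution is crepant. So the canonical class of the resolution is numerically the pullback of
$$
K_{\tS}+2F-\tfrac{2}{q}F\equiv(K_S+H)+\left(1-\tfrac2q\right)F,
$$
which is nef and big.
\qed

\begin{lemma}
\label{infinity}
There are a power $q\geq p$ and a point $\infty\in\PP^1$ with smooth fiber such that the reduced preimage of $P$ in $S_{q/p}$ is \'etale over the base, near the point above $\infty$.
\end{lemma}

\proof
Every curve in a fiber has positive degree with respect to $H$, and thus meets $E$. Hence all components of $P$ are horizontal. Let $q/p$ be at least as large as their inseparability degrees over $\PP^1$. Then the reduced preimage of $P$ in $S_{q/p}$ is finite and generically \'etale over the base, and all but finitely many points will do.
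\qed

\medskip
Fix such $q$ and $\infty$, and let $F\subset\tS$ be the fiber over $\infty$. Choose the basis of the pencil so that $s_0$ corresponds to $F$, and set
$$
t=s_1/s_0,\qquad w=t^{1/q},\qquad g=s_2/s_0,\qquad \rho=r/s_0^M.
$$
Then $S_q$ has function field $K=k(S)(w)$. Write $d'g$ for the relative differential of $g$, viewed as a rational section of $\omega_{\tS/\PP^1}$. On $\tS$ we have
\begin{equation}
\label{two divisors}
\divi(\rho)=P-M(E+F)\quadand\divi(d'g)=R-2E-F.
\end{equation}
The first formula is clear. For the second, note that $\tS$ is the pullback of the blowing-up of $\PP^2$ in the point $(0:0:1)$. On this ruled surface, $d'g$ has no zeros, a double pole along the exceptional section, and a simple pole along the fiber at infinity. Pulling back adds the ramification divisor. For every $n\geq 1$ we obtain
\begin{equation}
\label{beta}
\divi(\rho^{-pn}d'g)=-(pnP-R)+(pnM-2)E+(pnM-1)F.
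\end{equation}
Here $pnP-R\geq P$, and the coefficients of $E$ and $F$ are non-negative.

Since $dt=0$ in $\Omega^1_{K/k}$, these relative data determine an absolute differential on $S_q$:

\begin{lemma}
\label{relative absolute}
Let $a\in\tS$ be a closed point. If the fibration is smooth at $a$, set $\eta=dv$, where $v\in\O_{\tS,a}$ restricts to a local coordinate on the fiber. If $a$ is a node with $t-t(a)=xy$, set $\eta=dx/x$. In both cases
$$
\rho^{-pn}dg=\varphi\,\eta
$$
as absolute one-forms on $S_q$ near the point over $a$, where $\varphi$ is a local equation for the divisor \eqref{beta}.
\end{lemma}

\proof
The class of $\eta$ is a local generator of $\omega_{\tS/\PP^1}$, so $\rho^{-pn}d'g=\varphi\eta$ with $\varphi$ as stated. As absolute forms on $\tS$, the two sides differ by a multiple of $dt$, which vanishes on $S_q$.
\qed

\section{Inseparable alterations}
\label{Alterations}

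We retain the choices of Section \ref{Pencils}. Given $m\geq 1$, define
$$
n=m(2qM+1)\quadand f=w+g/\rho^{pn}\in K.
$$
Then $df=dw+\rho^{-pn}dg$. The following is the heart of the paper:

\begin{proposition}
\label{admissible}
There is a smooth projective surface $Y$ with a birational morphism $Y\ra S_q$ such that the functions $\rho^{pj}f$ with $0\leq j<m$ are admissible on $Y$. Moreover, each integral curve $G\subset Y$ mapping into $P$ contains a point where $f$ has a denominator vanishing along $G$.
\end{proposition}

\proof
We obtain $Y$ from the minimal resolution of $S_q$ by blowing-ups over $P\cap F$, which are specified in case (d) below. At each closed point of $Y$ we shall write $df=\theta/\psi$ with $\theta$ primitive. Since
$$
d(\rho^{pj}f)=\frac{\theta}{\psi\rho^{-pj}},
$$
it then suffices to check that $\psi\rho^{-pj}$ is regular for $0\leq j<m$. Let $a\in\tS$ be the image of our point, and let $\varphi$ be as in Lemma \ref{relative absolute}. We distinguish four cases.

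\smallskip
(a) \emph{The point $a$ is not a node, and $a\notin F$.} Then $w-w(a)$ and $v$ are coordinates, and $df=dw+\varphi\,dv$. In particular $f$ is not a $p$-th power. We use the empty boundary. If $a\notin P$, then $\varphi$ and $\rho^{-1}$ are regular by \eqref{two divisors} and \eqref{beta}, and we take $\theta=df$ and $\psi=1$. If $a\in P$, then $a\notin E$, and we take
$$
\psi=1/\varphi\quadand\theta=dv+\psi\,dw.
$$
The function $\psi\rho^{-pj}$ has local divisor $p(n-j)P-R$, which is effective because $j<n$.

\smallskip
(b) \emph{The point $a$ is a node.} Then $a\notin E\cup F$. As before, $\psi=1/\varphi$ is regular, and so is $\psi\rho^{-pj}$. Put $s=w-w(a)$, so that $S_q$ has the formal equation $xy=s^q$. The minimal resolution is toric, and $x,s$ form a basis of the character lattice. So $dx/x$ and $ds/s$ form a basis of logarithmic differentials at each of its points, with the toric boundary as $B$. The form
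$$
\theta=\psi\,df=\frac{dx}{x}+\psi s\,\frac{ds}{s}
$$
is therefore primitive.

\smallskip
(c) \emph{The point $a$ lies on $F$, but not on $P$.} Now $\tau=1/w$ and $v$ are coordinates, and both $\varphi$ and $\rho^{-1}$ are regular. With the boundary $\tau=0$, we take $\psi=\tau$ and $\theta=-d\tau/\tau+\tau\varphi\,dv$.

\smallskip
(d) \emph{The point $a$ lies on $F\cap P$.} Here we choose the fiber coordinate differently: let $v$ be a local equation for the reduced preimage of $P$ in $S_{q/p}$. By Lemma \ref{infinity}, the functions $\tau^p,v$ are coordinates on $S_{q/p}$, hence $\tau,v$ are coordinates on $S_q$. The function $g$ is defined on $S_{q/p}$, and $d(\tau^p)=0$ on $S_q$. So the argument for Lemma \ref{relative absolute} again gives $\rho^{-pn}dg=\varphi\,dv$, where $\varphi$ is a local equation for the pullback of \eqref{beta}.

Let $b\geq 1$ and $0\leq b_0\leq b$ be the multiplicities of the curve $v=0$ in the pullbacks of $P$ and $R$, respectively. The pullback of $F$ has equation $\tau^q$, and $a\notin E$. Up to units, $\rho$ thus equals $\tau^{-qM}v^b$, and $\varphi$ equals $\rho^{-pn}\tau^{-q}v^{b_0}$. Hence
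$$
df=-u_1\frac{d\tau}{\tau}+\epsilon u_2\frac{dv}{v},\qquad
u_1=\tau^{-1},\qquad u_2=(\tau^{-qM}v^b)^{-pn}\,\tau^{-q}v^{1+b_0},
$$
where $\epsilon$ is a unit.

We now blow-up crossing points of the total transform $B$ of $\tau v=0$ until the monomial $u_1/u_2$ has no indeterminacy. This defines $Y$. The blowing-ups are toric, so $d\tau/\tau$ and $dv/v$ remain a basis of logarithmic differentials along $B$. At each point over $a$, one of $u_1,u_2$ generates the fractional ideal $(u_1,u_2)$. Let $\psi$ be the inverse of such a generator. Then $\theta=\psi\,df$ is primitive. Since $\psi u_1$ is regular, $\psi$ is regular and divisible by $\tau$.

Up to a unit, $\psi\rho^{-pj}$ is a monomial in $\tau$ and $v$. To see that it is regular, it suffices to show $\nu(\psi)\geq pj\,\nu(\rho)$ for the valuation $\nu$ of each component of $B$ through our point. This is clear if $\nu(\rho)\leq 0$, so assume $\nu(\rho)>0$. We have
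$$
(1+b_0)\nu(v)\leq 2b\,\nu(v)=2\nu(\rho)+2qM\nu(\tau).
$$
From $\nu(\psi)\geq-\nu(u_i)$ for $i=1,2$ we thus get
$$
\nu(\psi)\geq\nu(\tau)\quadand\nu(\psi)\geq(pn-2)\nu(\rho)-2qM\nu(\tau).
$$
Multiplying the first inequality by $2qM$ and adding the second gives
$$
(2qM+1)\,\nu(\psi)\geq(pn-2)\,\nu(\rho).
$$
By our choice of $n$ we have $pn-2\geq pj(2qM+1)$ for all $j<m$. This proves the desired inequality.

\smallskip
Finally, consider a curve $G\subset Y$ mapping into $P$. If it does not map into $F$, it contains a point as in (a) or (b), where $\psi$ is divisible by a local equation of $P$. Otherwise it is an exceptional curve from (d), where $\psi$ is divisible by $\tau$. In either case $\psi$ vanishes along $G$.
\qed

\medskip
The main result follows at once:

\begin{theorem}
\label{main}
Let $S$ be a smooth projective surface and $m\geq 1$. There is a purely inseparable alteration $X\ra S$ such that $X$ is a smooth projective surface of general type, and $\alpha_p^{\oplus m}$ acts faithfully on $X$ and on its minimal model.
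\end{theorem}

\proof
Take $Y$ and $f$ as in Proposition \ref{admissible}, and let $X$ be the minimal resolution of the normalization of $Y$ in $K(f^{1/p})$. The composition $X\ra Y\ra S$ is a purely inseparable alteration of degree $pq$. The function $\rho$ is not constant, so $1,\rho^{-1},\ldots,\rho^{-(m-1)}$ are linearly independent over $k$. Corollary \ref{many fields} gives $\alpha_p^{\oplus m}\subset\Aut_{X/k}$. By Lemma \ref{pullback} and Proposition \ref{general type}, the surface $X$ is of general type. On the minimal model, our vector fields are regular outside a finite set, hence everywhere.
\qed

\begin{corollary}
\label{consequences}
Let $m\geq 1$. In every characteristic $p>0$ there are smooth minimal surfaces of general type with $h^0(\Theta_{X/k})\geq m$ that have any one of the following properties:
\begin{enumerate}
\item The \'etale fundamental group is that of a prescribed smooth projective surface.
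\item The Albanese map is generically finite.
\item The surface is simply connected and not uniruled.
\end{enumerate}
\end{corollary}

\proof
Let $X$ be the minimal model produced by the theorem from a surface $S$. By purity of the branch locus, the finite \'etale covers of a smooth projective surface correspond to the separable extensions of its function field that are unramified at all divisorial valuations. These are unaffected by purely inseparable extensions. So $\pi_1(X)\simeq\pi_1(S)$, which gives (1).

For (2), let $S$ be an abelian surface. For (3), let $S$ be an ordinary K3 surface. Its Picard number is smaller than $b_2$, so $S$ is not uniruled \cite{Shioda}, and neither is any surface dominating it.
\qed

\section{Higher dimensions}
\label{Higher}

The curve $\Sigma$ in Section \ref{Pencils} was arbitrary. We use this freedom to pull back vector fields along fibrations over surfaces.

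\begin{lemma}
\label{logarithmic}
Let $S$ be a smooth projective surface, and $\Sigma\subset S$ a reduced curve. There are a purely inseparable alteration $T\ra S$ with $T$ smooth and projective, a simple normal crossings divisor $\Sigma'\subset T$ containing the preimage of $\Sigma$, and a vector field $D\neq 0$ on $T$ that is tangent to $\Sigma'$, annihilates $k(S)$ and satisfies $D^p=0$.
\end{lemma}

\proof
Take $X\ra S$ and $D=D_f$ from the proof of Theorem \ref{main}, with $m=1$. The preimage of $P\supset\Sigma$ has two kinds of components. Those of the first kind are exceptional for $X\ra X_0$. They have simple normal crossings by Proposition \ref{criterion}, and $D$ is tangent to them because their normal bundles are negative. Along all other components $D$ vanishes, by Propositions \ref{criterion} and \ref{admissible}.

Now successively blow-up the points where the reduced total transform fails to have simple normal crossings. The components of the first kind and the new exceptional curves have simple normal crossings at every stage. So each center lies on the strict transform of a component of the second kind, and is a zero of $D$. Hence $D$ lifts to each blowing-up and is tangent to the new exceptional curve. The process ends with the desired $T$ and $\Sigma'$.
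\qed

\medskip
We need the following special case of a theorem of Illusie and Temkin (\cite{IT}, Theorem 3.5; see also \cite{Temkin}, Section 1.2). Let $V\ra S_0$ be a surjective morphism from a projective variety to a projective surface. Then there are alterations $V_1\ra V$ and $S\ra S_0$ by smooth projective varieties, a compatible morphism $V_1\ra S$, and a divisor $\Sigma\subset S$ with the following properties: the divisor $\Sigma$ and its reduced preimage $Z\subset V_1$ have simple normal crossings, and $(V_1,Z)\ra(S,\Sigma)$ is logarithmically smooth. We refer to \cite{Kato89} for logarithmic structures.

\begin{theorem}
\label{higher}
Let $V$ be a projective variety of dimension $d\geq 2$. There is an alteration $X\ra V$ such that $X$ is smooth, projective and not uniruled, and $\Aut^0_{X/k}$ is an infinitesimal group scheme containing $\alpha_p$.
\end{theorem}

\proof
Let $C$ be a smooth projective curve of genus two. After replacing $V$ by an alteration, we have a generically finite morphism $V\ra C^d$. Then no alteration $X$ of $V$ is uniruled. Moreover, every morphism from a smooth connected algebraic group to $C$ is constant. So the reduced part of $\Aut^0_{X/k}$ has zero-dimensional general orbits, and is trivial. It remains to find a smooth projective $X$ with a non-zero vector field of additive type.

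Apply the theorem of Illusie and Temkin to a projection $V\ra C^2$. This gives $(V_1,Z)\ra(S,\Sigma)$, and Lemma \ref{logarithmic} then gives $(T,\Sigma')$ and $D$. Form the fiber product
$$
V_2=(V_1,Z)\times_{(S,\Sigma)}(T,\Sigma')
$$
in the category of fine and saturated logarithmic schemes. It is finite over the ordinary fiber product, hence projective. It is logarithmically smooth over $(T,\Sigma')$, hence normal, and all its components dominate $T$. Its generic fiber over $T$ is a purely inseparable base-change of the smooth generic fiber of $V_1\ra S$. So $V_2$ is integral, and an alteration of $V_1$. There is a projective, birational and logarithmically \'etale morphism $X\ra V_2$ with $X$ smooth (\cite{Kato94}, (10.4) and \cite{Niziol}, Theorem 5.10).

The vector field $D$ is logarithmic and annihilates $k(S)$. Thus it is a linear form on the sheaf of relative logarithmic differentials for $(T,\Sigma')\ra(S,\Sigma)$. The pullback of this sheaf to $X$ is the sheaf of relative logarithmic differentials for $X\ra V_1$. So $D$ induces a derivation of $\O_X$ that annihilates $k(V_1)$ and agrees with $D$ on $k(T)$. It is non-zero. Its $p$-th power vanishes, because these two fields generate $k(X)$.
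\qed

\medskip
The statement fails for $d=1$, since smooth projective curves have smooth automorphism group schemes.

\section{Examples}
\label{Examples}

We conclude with smooth canonically polarized surfaces. The mechanism of Section \ref{Alterations} has a multiplicative variant over elliptic curves, where no fiber at infinity occurs and no resolution is needed.

\begin{proposition}
\label{multiplicative}
Let $S\ra C$ be a semistable fibration from a smooth projective surface to an ordinary elliptic curve, with smooth generic fiber. Let $g\in k(S)^\times$ satisfy the following conditions:
\begin{enumerate}
\item The horizontal components of $\divi(g)$ are pairwise disjoint and \'etale over $C$.
\item At every node of a fiber, the multiplicities of the two branches in $\divi(g)$ are distinct modulo $p$.
\end{enumerate}
Write $\Gamma$ for the sum of the horizontal components whose multiplicity is prime to $p$. Then there is a finite purely inseparable morphism $h:X\ra S$ of degree $p^2$ such that $X$ is smooth and carries a vector field $D=D^p\neq 0$. The divisorial part $\Delta$ of its zero scheme and the canonical class satisfy
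$$
p\Delta=h^*\Gamma\quadand pK_X\equiv h^*(pK_S+(p-1)\Gamma).
$$
\end{proposition}

\proof
Let $C'\ra C$ be the purely inseparable cover of degree $p$, and set $Y=S\times_CC'$. This surface is normal, with rational double points over the nodes. Since $C'$ is ordinary, there is a function $w\in k(C')^\times$ such that $dw/w$ is regular and nowhere zero. Its divisor is divisible by $p$. Let $X$ be the normalization of $Y$ in the field generated by $z$ with $z^p=wg$. Let $D$ be the $k(Y)$-derivation with $D(z)=z$. We compute in the complete local rings of $Y$, where $s$ denotes a local coordinate on $C'$. Modulo $p$-th powers, $w$ is a unit $w_0$ for which $\partial w_0/\partial s$ is again a unit.

Consider a point over the smooth locus of $S\ra C$. Choose a fiber coordinate $v$ from $S$. If a horizontal component of $\divi(g)$ passes through the point, let $v$ be its equation. Then $s,v$ are coordinates on $Y$. The fiber of $S$ pulls back to $s^p=0$. So modulo $p$-th powers we have $wg=w_0uv^c$, where $u$ is a unit from $S$, and hence $\partial u/\partial s=0$.

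If $p$ divides $c$, then $X$ arises by adjoining $z_1=(w_0u)^{1/p}$. Since $\partial(w_0u)/\partial s$ is a unit, $X$ is smooth at this point. Moreover $D(z_1)=z_1$ is a unit, so $D$ is regular and does not vanish. If $p$ does not divide $c$, write $w_0uv^c=(\epsilon v)^c$ with a unit $\epsilon$. Then $X$ has coordinates $s$ and $z_1=(\epsilon v)^{1/p}$, and $D=c^{-1}z_1\partial/\partial z_1$.

Over a node, $Y$ has an equation $xy=s^p$, and no horizontal component passes through the point. By (2), we have $wg=(\epsilon x)^c$ modulo $p$-th powers, with a unit $\epsilon$ and with $c$ prime to $p$. The elements $z_1=(\epsilon x)^{1/p}$ and $z_2=s/z_1$ satisfy
$$
x=\epsilon^{-1}z_1^p,\qquad y=\epsilon z_2^p,\qquad s=z_1z_2.
$$
Adjoining them gives a finite local extension whose maximal ideal is generated by $z_1,z_2$. It is regular, and thus equals the normalization. Here
$$
D=c^{-1}\left(z_1\frac{\partial}{\partial z_1}-z_2\frac{\partial}{\partial z_2}\right)
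$$
has an isolated zero.

So $X$ is smooth, $D$ is a global vector field with quotient $Y$, and $p\Delta=h^*\Gamma$. The curves $C$ and $C'$ have trivial canonical class, so $\omega_Y$ is the pullback of $\omega_S$. The formula for $K_X$ now follows from \eqref{canonical formula}.
\qed

\begin{theorem}
\label{canonically polarized}
For every $p>0$ there is a smooth projective surface $X$ such that $\omega_X$ is ample, $X$ is not uniruled, and $\Aut_{X/k}[F]=\mu_p$.
\end{theorem}

\proof
Set $\ell=2$ if $p$ is odd, and $\ell=3$ if $p=2$. We start with $3\ell$ lines $l_j=0$ in $\PP^2$ such that every intersection point lies on exactly $\ell$ of them. For $\ell=2$, take six general lines. For $\ell=3$, take the nine factors of $(x^3-y^3)(y^3-z^3)(z^3-x^3)$. Each line contains five intersection points in the first case, and four in the second.

Blowing-up a general point $o\in\PP^2$ gives a ruled surface over $\PP^1$, on which the intersection points lie in distinct fibers. Choose an ordinary elliptic curve $C$ and a double cover $C\ra\PP^1$ that is \'etale over the images of these points. Let $W_0\ra C$ be the induced ruled surface. Let $W\ra W_0$ be the blowing-up of the preimages of the intersection points, with exceptional curves $e_i$. The lines give disjoint sections $L_j\subset W$, and the point $o$ gives a further section $L_\infty$ disjoint from them. All these sections have negative self-intersection.

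Write $\Lambda$ and $\Phi$ for the pullbacks of a general line and of a general line through $o$, the latter with the component $L_\infty$ removed. Then $\Lambda+\Phi$ is ample on $W_0$, and
$$
K_W\equiv-2\Lambda+\Phi+\sum e_i\quadand\sum L_j\sim\ell\left(3\Lambda-\sum e_i\right).
$$
Let $l_0$ be a general linear form vanishing at $o$. Let $S\ra W$ be the normal cyclic cover obtained by adjoining $g$ with $g^\ell=l_0^{-3\ell}\prod l_j$. It is branched exactly along $\sum L_j$, so $S$ is smooth. With $\Gamma_j\subset S$ the reduced preimage of $L_j$, and omitting pullbacks from the notation, we get
\begin{equation}
\label{canonical S}
K_S\equiv(\Lambda+\Phi)+(\ell-2)\sum\Gamma_j.
\end{equation}

The general fiber of $S\ra C$ is a smooth curve of genus two for $\ell=2$, and of genus seven for $\ell=3$. Each singular fiber consists of two smooth curves meeting transversally in $\ell$ points. One is the preimage of some $e_i$ and has multiplicity one in $\divi(g)$. The other has multiplicity zero. The horizontal components of $\divi(g)$ are the $\Gamma_j$, with multiplicity one, and the components over $L_\infty$. They are pairwise disjoint and \'etale over $C$. So Proposition \ref{multiplicative} applies and gives $h:X\ra S$. The divisor $\Gamma$ contains all $\Gamma_j$, and it is a disjoint union of elliptic curves with negative self-intersection.

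We check that $N=pK_S+(p-1)\Gamma$ is ample. By \eqref{canonical S}, it is numerically the sum of $p(\Lambda+\Phi)$ and an effective divisor with support $\Gamma$. For a component $G\subset\Gamma$, adjunction gives $N\cdot G=-G^2>0$. Any other integral curve $G$ either has $(\Lambda+\Phi)\cdot G>0$, or is the preimage of some $e_i$ and then meets $\Gamma$. So $N\cdot G>0$ for all curves. A multiple of $N$ is numerically a non-zero effective divisor, hence $N^2>0$ as well. By Nakai's Criterion $N$ is ample. Since $h$ is finite, $\omega_X$ is ample.

All rational curves on $S$ lie in fibers over the elliptic curve $C$, and the general fiber contains none. So $S$ is not uniruled, and neither is $X$.

Finally, $h^0(\omega_X^\vee)=0$ implies that any two vector fields on $X$ are generically proportional (compare \cite{ST23}, Corollary 6.6). Thus $H^0(X,\Theta_{X/k})=H^0(X,\O_X(\Delta))$. This space is one-dimensional, because $\Delta$ is supported on disjoint curves with negative self-intersection. It is spanned by $D=D^p$, so the Frobenius kernel is $\mu_p$.
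\qed

\medskip
The invariants are easy to compute. For $p\geq 5$ we have $K_S^2=12$ and $\Gamma^2=-28$, and the fibers contain $60$ nodes altogether. Since $h$ is a universal homeomorphism of degree $p^2$, the Chern numbers of $X$ are
$$
c_1^2=p^2K_S^2-(p^2-1)\Gamma^2=40p^2-28\quadand c_2=60.
$$

\end{document}
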